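\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Qo}{Q^{\mathrm o}}
\newcommand{\Xo}{X^{\mathrm o}}
\newcommand{\sq}{\F^\times/(\F^\times)^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Orthogonal multiple flag varieties]{Orthogonal multiple flag varieties of finite type: a short proof in the even degree case}
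\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuki determined the products of flag varieties on which the split orthogonal group of degree $2n$, over an infinite field of characteristic not two, has finitely many orbits. We give a short self-contained proof of this classification, including its dependence on the square classes of the field. The cases of infinite type follow from eight dimension counts. All cases of finite type follow from one criterion, which is proved by attaching to a triple of flags three skew operators with sum zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $\F$ with $\operatorname{char}\F\ne2$. Give $\F^{2n}$ a split nondegenerate symmetric bilinear form, and let $G={\rm O}_{2n}(\F)$ be its isometry group. A \emph{type} is a sequence $\ba=(\alpha_1,\ldots,\alpha_p)$ of $p\ge1$ positive integers whose sum $|\ba|$ is at most $n$. We write $M_\ba$ for the set of flags $V_1\subset\cdots\subset V_p$ of totally isotropic subspaces with $\dim V_j=\alpha_1+\cdots+\alpha_j$. A product
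$$\cM=M_{\ba_1}\times\cdots\times M_{\ba_k}$$
is of \emph{finite type} if the diagonal action of $G$ on it has finitely many orbits.

\medskip
\noindent{\bf Problem.} Decide from $\ba_1,\ldots,\ba_k$ and $\F$ whether $\cM$ is of finite type.

\begin{remark}
(i) The answer, Propositions \ref{p:four}--\ref{p:squares} and Theorem \ref{t:main} below, is due to Matsuki \cite{M2}. His proof of finiteness starts from the normal forms of his paper \cite{M1} on odd degree, which involve fifteen invariants, and studies their stabilizers case by case. We know of no other proof.

(ii) Over an algebraically closed field, Magyar, Weyman and Zelevinsky treated the general linear groups \cite{MWZ1} and the symplectic groups \cite{MWZ2} by means of quivers. They note in \cite{MWZ2} that their methods extend to the orthogonal groups, but leave that case aside because the combinatorics is much more complicated.
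\end{remark}

The Bruhat decomposition settles the case $k\le2$. At the other end we have the following.

\begin{proposition}\label{p:four}
For $n\ge2$, no product with $k\ge4$ factors is of finite type.
\end{proposition}

This leaves the products $\cT=M_\ba\times M_\bb\times M_\bc$, where $\bb=(\beta_1,\ldots,\beta_q)$ and $\bc=(\gamma_1,\ldots,\gamma_r)$.

\begin{proposition}\label{p:first}
Let $n\ge3$. If none of $\ba,\bb,\bc$ equals $(1)$ or $(n)$, then $\cT$ is of infinite type.
\end{proposition}

\begin{proposition}\label{p:line}
Let $n\ge3$, $\ba=(1)$ and $q,r\ge2$. If neither $\bb$ nor $\bc$ has the form $(j,n-j)$, then $\cT$ is of infinite type.
\end{proposition}

\begin{proposition}\label{p:max}
Let $n\ge4$, $\ba=(n)$ and $q,r\ge2$. If neither $\bb$ nor $\bc$ is among $(1,1)$, $(1,n-1)$, $(n-1,1)$, then $\cT$ is of infinite type.
\end{proposition}

After permuting the factors, we are therefore led to the conditions
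\begin{gather}
\ba\in\{(1),(n)\}\quad\text{and}\quad q\le r,\label{e:n1}\\
\ba=(1),\ q\ge2\ \Longrightarrow\ \bb=(j,n-j)\text{ for some }j,\label{e:n2}\\
\ba=(n),\ q\ge2\ \Longrightarrow\ \bb\in\{(1,1),(1,n-1),(n-1,1)\}.\label{e:n3}
\end{gather}
The field enters through one more obstruction.

\begin{proposition}\label{p:squares}
When $\sq$ is infinite, each of the following conditions forces $\cT$ to be of infinite type:

{\rm(i)} $\alpha_1,\beta_1,\gamma_1<n$;

{\rm(ii)} $\ba=(n)$, $q,r\ge2$, $\beta_1+\beta_2<n$ and $\gamma_1+\gamma_2<n$;

{\rm(iii)} $\ba=(n)$, $\bb=(\beta)$, $3\le\beta\le n-2$, $r\ge4$ and $\gamma_1+\cdots+\gamma_4<n$.
\end{proposition}

Accordingly we impose the condition
\begin{equation}\label{e:n4}
\text{if (i), (ii) or (iii) of Proposition \ref{p:squares} holds, then $\sq$ is finite.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.7]{M2}}]\label{t:main}
Under the conditions \eqref{e:n1}--\eqref{e:n4}, $\cT$ is of finite type exactly in the following cases.

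{\rm(I-1)} $\ba=(1)$ and $q=1$.

{\rm(I-2)} $\ba=(1)$ and $\bb=(j,n-j)$.

{\rm(II)} $\ba=(n)$, and $\bb$ is one of $(1)$, $(2)$, $(3)$, $(n-1)$, $(n)$, $(1,1)$, $(1,n-1)$, $(n-1,1)$.

{\rm(III)} $\ba=(n)$, $\bb=(\beta)$ with $4\le\beta\le n-2$, and one of the following holds:

\quad{\rm(III-1)} $r=1$;

\quad{\rm(III-2)} $r=2$;

\quad{\rm(III-3)} $\bc$ is a permutation of $(1,j,n-j-1)$ or of $(1,1,j)$ for some $j$;

\quad{\rm(III-4)} $\bc$ is a permutation of $(1,1,1,n-3)$, or $\bc=(1,1,1,1)$.
\end{theorem}

\begin{remark}
Two small triples escape both Propositions \ref{p:first}--\ref{p:max} and the conditions \eqref{e:n1}--\eqref{e:n3}: $\ba=\bb=\bc=(1,1)$ for $n=2$, and $\ba=(3)$, $\bb=\bc=(1,1,1)$ for $n=3$. Forgetting the largest space of the second flag is a two-to-one equivariant surjection, and it reduces them to cases already covered.
\end{remark}

\begin{remark}
We use no result of \cite{M1} or \cite{M2}. The category of flags, the Tits form and the exclusion of cases by dimension counts come from \cite{MWZ1,MWZ2}. Lemmas \ref{l:root} and \ref{l:decomp} are standard facts on forms in additive categories; see \cite{QSS} and, over closed fields, \cite{MWZ2}. Lemma \ref{l:lift} is an orthogonal version of Crawley-Boevey's lifting theorem \cite[Theorem 3.3]{CB2}, which he applied to matrices with sum zero in \cite{CB3}. Lemma \ref{l:scott} is the additive form of Scott's inequality \cite{Sc}, together with the usual tangent space criterion for rigidity. Lemma \ref{l:brick} follows Ringel \cite{R}, as presented in \cite[\S2]{CB1}. For general linear groups, the link between flags of finite type and rigid triples of matrices is observed in \cite{MWZ1} and developed in \cite{Gl}.

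Our contribution is the criterion of Proposition \ref{p:criterion}. Its main point is that an indecomposable orthogonal triple of flags lifts to an \emph{irreducible} triple of operators (Lemma \ref{l:simple}), so that the indecomposables never have to be listed. In return, we obtain no explicit orbit representatives. Besides basic facts on algebraic groups and quiver representations, everything we need is proved below.
\end{remark}

Section 2 sets up the notation. Section 3 proves Propositions \ref{p:four}--\ref{p:squares} and the necessity of the list in Theorem \ref{t:main}. Section 4 reduces sufficiency to two propositions, which are proved in Sections 5 and 6. The appendix contains the one fact that we need about general linear groups.

\section{Preliminaries}

Let $\K$ be an algebraic closure of $\F$. From now on ``isotropic'' means totally isotropic.

\subsection{Systems of flags}

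Let $p_i$ be the length of $\ba_i$. A \emph{system} over $\F$ or $\K$ is a finite-dimensional vector space $V$ with $k$ chains of subspaces
$$0=V_{i,-p_i-1}\subset V_{i,-p_i}\subset\cdots\subset V_{i,p_i}=V\qquad(1\le i\le k),$$
in which equalities are allowed. Morphisms are linear maps that respect all the chains. The \emph{dimension vector} $e$ of $V$ has entries
$$e_{ij}=\dim V_{ij}/V_{i,j-1}\qquad(-p_i\le j\le p_i).$$
Its rows $e_1,\ldots,e_k$ have the common sum $|e|=\dim V$, and $e_{i0}$ is the \emph{middle} entry of $e_i$. Inequalities between rows or dimension vectors are meant entrywise. Put $e^*_{ij}=e_{i,-j}$, and call $e$ \emph{symmetric} if $e=e^*$. The dual space $V^*$ is a system with dimension vector $e^*$, where $(V^*)_{ij}$ is the annihilator of $V_{i,-j-1}$.

Systems are the representations of a star-shaped quiver in which all arrows are injective. So the Krull--Schmidt theorem holds, and an endomorphism of an indecomposable system is invertible or nilpotent. For systems over $\F$ we have $\Hom(V_\K,V'_\K)=\Hom(V,V')\otimes\K$. Since $\F$ is infinite, it follows that
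\begin{equation}\label{e:ND}
V_\K\cong V'_\K\ \Longrightarrow\ V\cong V'.
\end{equation}

\subsection{Forms}

A \emph{form} on a system $V$ is an isomorphism of systems $\varphi:V\to V^*$ with $\varphi^*=\varphi$. Equivalently, it is a nondegenerate symmetric bilinear form with $V_{ij}^\perp=V_{i,-j-1}$. A system with a form is called \emph{orthogonal}. An example is the \emph{hyperbolic} system $H(U)=U\oplus U^*$, with the form given by evaluation. For a type $\ba$, put $\alpha_0=n-|\ba|$ and
$$d(\ba)=(\alpha_1,\ldots,\alpha_p,2\alpha_0,\alpha_p,\ldots,\alpha_1).$$
Throughout, $d$ is the dimension vector with rows $d(\ba_1),\ldots,d(\ba_k)$. The $G$-orbits on $\cM$ are the isometry classes of split orthogonal systems over $\F$ with dimension vector $d$.

\begin{lemma}\label{l:root}
Let $\varphi,\varphi'$ be forms on a system $V$, and put $u=\varphi^{-1}\varphi'$.

{\rm(i)} If $u$ is unipotent, or if the base field is $\K$, then $(V,\varphi')\cong(V,\varphi)$.

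{\rm(ii)} If the base field is $\F$ and $u$ has only one eigenvalue in $\K$, then $(V,\varphi')\cong(V,\tau\varphi)$ for some $\tau\in\F^\times$.
\end{lemma}

\begin{proof}
The automorphism $u$ is self-adjoint for $\varphi$. So if $u=\tau v^2$, where $\tau$ is a scalar and $v$ is a polynomial in $u$, then $v$ is an isometry from $(V,\varphi')$ to $(V,\tau\varphi)$. A unipotent $u$ has a polynomial square root by the binomial series, whose coefficients lie in $\mathbb Z[1/2]$. Over $\K$, apply this on each generalized eigenspace. This proves (i), and also (ii) when the eigenvalue lies in $\F$. Otherwise the characteristic is positive, and $u^N$ is a scalar in $\F^\times$ for some power $N$ of the characteristic. As $N$ is odd, we can write $u=u^N(u^{(1-N)/2})^2$.
\end{proof}

\begin{lemma}\label{l:decomp}
Every orthogonal system is an orthogonal sum of hyperbolic systems and of orthogonal systems that are indecomposable as systems.
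\end{lemma}

\begin{proof}
Let $(V,\varphi)$ be nonzero. If $\iota:U\to V$ is a morphism such that $\iota^*\varphi\iota$ is invertible, then $\iota(\iota^*\varphi\iota)^{-1}\iota^*\varphi$ is a self-adjoint idempotent, so $U$ splits off orthogonally. It is therefore enough to find one nonzero such $U$ of the required kind.

Write $V=\bigoplus U_a$ with $U_a$ indecomposable, and let $\varphi_{ab}:U_b\to U_a^*$ be the components of $\varphi$. We are done if some $\varphi_{aa}$ is invertible, so suppose that none is. Since $\sum_a(\varphi^{-1})_{1a}\varphi_{a1}=1$ in the local ring $\End U_1$, some $\varphi_{a1}$ is a split injection, hence invertible. Then $a\ne1$. The components $\varphi_{a1},\varphi_{1a}$ define a hyperbolic form $\varphi_0$ on $U_1\oplus U_a$. The restriction of $\varphi$ to this sum is $\varphi_0(1+\theta)$, where $\theta$ maps each summand to the other by a non-isomorphism. So $\theta^2$ is nilpotent, and the restriction is isometric to $\varphi_0$ by Lemma \ref{l:root} (i).
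\end{proof}

\subsection{Dimension counts}

Let $X_e$ be the variety of all structures of a system on $\K^m$ with dimension vector $e$, where $m=|e|$. For a symmetric $w$ with $m=|w|$, let $\Xo_w\subset X_w$ consist of the structures that are orthogonal for a fixed split form. Both are products of flag varieties of split groups, so their $\F$-points are Zariski dense. Put
$$Q(e)=\dim{\rm GL}_m-\dim X_e,\qquad \Qo(w)=\dim{\rm O}_m-\dim\Xo_w.$$
For a row $u$ of sum $m$, put $\|u\|^2=\sum_ju_j^2$. The flag variety of ${\rm GL}_m$ with this row has dimension $\frac12(m^2-\|u\|^2)$. If $u$ is symmetric, put
$$\ell(u)=\sum_{j>0}u_j^2+\binom{u_0}2=\frac12\bigl(\|u\|^2-u_0\bigr).$$
This is the dimension of the Levi subgroup $\prod_{j>0}{\rm GL}_{u_j}\times{\rm O}_{u_0}$, and the flag variety of ${\rm O}_m$ has dimension $\frac12\bigl(\binom m2-\ell(u)\bigr)$. For $k=3$ we obtain
\begin{gather}
2Q(e)=\langle e,e\rangle,\quad\text{where }\ \langle e,f\rangle=\sum_{i,j}e_{ij}f_{ij}-|e||f|,\label{e:Q}\\
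2\Qo(w)=\sum_i\ell(w_i)-\binom{|w|}2=\frac12\Bigl(\langle w,w\rangle+|w|-\sum_iw_{i0}\Bigr).\label{e:Qo}
\end{gather}

Call a symmetric row of even sum \emph{full} if its middle entry is $0$ or $2$ and its other entries are $0$ or $1$. For a type $\ba$, define
$$t(\ba)=\min(\alpha_0,1)+p,\qquad h(\ba)=\min(\alpha_0,1)+\sum_{j=1}^p\min(\alpha_j,2).$$
The following facts are immediate from the definitions.

\begin{lemma}\label{l:rows}
{\rm(i)} A row $u$ with $u+u^*\le d(\ba)$ has at most $h(\ba)$ nonzero entries. For each $m\le h(\ba)$ there is such a row consisting of $m$ ones and some zeros.

{\rm(ii)} A symmetric row $u$ of sum $m$ has $\ell(u)\ge(m-1)/2$. If $m=2\nu$, then $\ell(u)\ge\nu$, with equality exactly when $u$ is full.

{\rm(iii)} For $\nu\ge2$, there is a full row $u\le d(\ba)$ of sum $2\nu$ if and only if $t(\ba)\ge\nu$, that is, if and only if $p\ge\nu-1$ and $\alpha_1+\cdots+\alpha_{\nu-1}<n$.
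\end{lemma}

\section{Exclusion of multiple flag varieties of infinite type}

\begin{lemma}\label{l:infinite}
Let $e\ne0$ satisfy $e+e^*\le d$, and let $w\ne0$ be symmetric with $w\le d$ and $|w|$ even. Each of the following implies that $\cM$ is of infinite type:

{\rm(i)} $Q(e)\le0$;\quad{\rm(ii)} $\Qo(w)<0$;\quad{\rm(iii)} $\Qo(w)=0$ and $\sq$ is infinite.
\end{lemma}

\begin{proof}
(i) The scalars act trivially, so every ${\rm GL}_{|e|}(\K)$-orbit has smaller dimension than $X_e$. By density, there are infinitely many non-isomorphic systems $U$ over $\F$ with dimension vector $e$. Fix a split orthogonal system $V'$ with dimension vector $d-e-e^*$. The systems $H(U)\perp V'$ fall into infinitely many classes, because a system has only finitely many direct summands up to isomorphism.

(ii), (iii) Now fix a split orthogonal system $V'$ with dimension vector $d-w$. Suppose that the ${\rm O}_{|w|}(\K)$-orbit of every $\F$-point has smaller dimension than $\Xo_w$. Then the $\F$-points meet infinitely many orbits. By Lemma \ref{l:root} (i) they give infinitely many non-isomorphic systems $W$, and we conclude as before with $W\perp V'$.

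Otherwise we are in case (iii), and some $\F$-point $(W,\varphi)$ has a finite isometry group. It has no skew endomorphism $\xi\ne0$, since the maps $(1-\tau\xi)(1+\tau\xi)^{-1}$ would give infinitely many isometries. So every element of $R=\End W$ is self-adjoint, and $R$ is commutative. Let $L$ be a residue field of $R$. For any orthogonal system $(V,\psi)$, the pairing $(f,g)\mapsto\varphi^{-1}f^*\psi g\in R$ defines a symmetric bilinear form on the $L$-space $\Hom(W,V)\otimes_RL$. For the split system $V=(W,\tau\varphi)\perp V'$, where $\tau\in\F^\times$, this form is the orthogonal sum of the rank one form $(\tau)$ and a form independent of $\tau$. Taking the discriminant modulo the radical, we see that the isometry class of $V$ determines $\tau$ in $L^\times/(L^\times)^2$. As $L/\F$ is finite, only finitely many square classes of $\F$ become trivial in $L$. So there are infinitely many isometry classes.
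\end{proof}

We now exhibit suitable vectors $e$ and $w$. They exist by Lemma \ref{l:rows}, and the values of $Q$ and $\Qo$ are read off from the formulas above. Rows of $e$ are written without their zeros, and $(1^m)$ denotes $m$ ones.

\subsection{Proof of Proposition \ref{p:four}}
Every type has $h\ge2$. Take all rows of $e$ to be $(1,1)$. Then $Q(e)=4-k\le0$.\qed

\subsection{Proof of Proposition \ref{p:first}}
For $n\ge3$, every type other than $(1)$ and $(n)$ has $h\ge3$. Take the rows $(1^3),(1^3),(1^3)$. Then $2Q(e)=3+3+3-9=0$.\qed

\subsection{Proof of Proposition \ref{p:line}}
Here $t(\bb),t(\bc)\ge3$. Let $w$ consist of $(1,4,1)$ and two full rows. Then $2\Qo(w)=7+3+3-15<0$.\qed

\subsection{Proof of Proposition \ref{p:max}}
Here $n\ge4$ and $h(\bb),h(\bc)\ge4$. Take the rows $(2,2),(1^4),(1^4)$. Then $2Q(e)=8+4+4-16=0$.\qed

\subsection{Necessity in Theorem \ref{t:main}}\label{s:nec}
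By \eqref{e:n1}--\eqref{e:n3}, a triple outside (I-1), (I-2) and (II) has $\ba=(n)$ and $\bb=(\beta)$ with $4\le\beta\le n-2$. If $h(\bc)\ge6$, take the rows $(3,3),(2,2,2),(1^6)$. Then $2Q(e)=18+12+6-36=0$, and $\cT$ is of infinite type.

It remains to note that, as $n\ge6$, \emph{the inequality $h(\bc)\le5$ is equivalent to {\rm(III-1)--(III-4)}}. It always holds for $r\le2$ and never for $r\ge5$. For $r=3$ it asks for at least one part equal to $1$ if $|\bc|=n$, and at least two if $|\bc|<n$. For $r=4$ it asks for at least three such parts if $|\bc|=n$, and four if $|\bc|<n$.\qed

\subsection{Proof of Proposition \ref{p:squares}}
In case (i), let $w$ consist of three full rows of sum $4$. In case (ii), take $(3,0,3)$ and two full rows. In case (iii), take $(5,0,5)$, $(3,4,3)$ and a full row. The values of $2\Qo(w)$ are
$$2+2+2-6,\qquad 9+3+3-15,\qquad 25+15+5-45.$$
All three are zero, so Lemma \ref{l:infinite} (iii) applies.\qed

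\section{Triple flag varieties of finite type}

From now on $k=3$. Consider the following conditions on $d$.

\medskip
\noindent{\bf(A)} $Q(e)\ge1$ for every $e\ne0$ with $e+e^*\le d$.

\smallskip
\noindent{\bf(B)} $\Qo(w)\ge0$ for every symmetric $w\ne0$ with $w\le d$. If equality holds, then $d-w$ has a row in which all entries off the middle are at most $1$.

\medskip
Here $|w|$ may be odd. We call $d$ \emph{strict} if equality never holds in (B).

\begin{proposition}\label{p:criterion}
Suppose that $d$ satisfies {\rm(A)} and {\rm(B)}. If $d$ is strict or $\sq$ is finite, then $\cT$ is of finite type.
\end{proposition}

\begin{proposition}\label{p:check}
Every triple in the list of Theorem \ref{t:main} satisfies {\rm(A)} and {\rm(B)}. In the cases {\rm(II)} and {\rm(III)}, $d$ is strict unless condition {\rm(ii)} or {\rm(iii)} of Proposition \ref{p:squares} holds.
\end{proposition}

These propositions complete the proof of Theorem \ref{t:main}. This is clear if $\sq$ is finite, so let it be infinite. In the cases (II) and (III), $d$ is strict by \eqref{e:n4}. In the cases (I-1) and (I-2), \eqref{e:n4} shows that one of the three types is $(n)$. After a permutation of the factors we are in case (II) with $\bb=(1)$, where $d$ is again strict.

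\section{Proof of Proposition \ref{p:criterion}}

Assume (A) and (B). Until Section \ref{s:descent} we work over $\K$.

\subsection{Operators with sum zero}

Choose $\lambda_{ij}\in\K$, for $1\le i\le3$ and $|j|\le p_i$, such that $\lambda_{i,-j}=-\lambda_{ij}$ and
\begin{equation}\label{e:generic}
\sum_i\sum_{j>0}\varepsilon_{ij}\lambda_{ij}\ne0\quad\text{whenever the $\varepsilon_{ij}\in\{0,\pm1\}$ are not all zero.}
\end{equation}
For each $i$ the numbers $\lambda_{ij}$ are then distinct. A \emph{module} is a finite-dimensional vector space with operators $y_1,y_2,y_3$ such that
$$y_1+y_2+y_3=0,\qquad\prod_j(y_i-\lambda_{ij})=0\quad(i=1,2,3).$$
Each $y_i$ is diagonalizable. A module $V$ has an underlying system, in which $V_{ij}$ is the sum of the eigenspaces of $y_i$ for the $\lambda_{ij'}$ with $j'\le j$. Its dimension vector $v$ records the multiplicities of the eigenvalues, and is additive in exact sequences. The dual module, with operators $-{}^ty_i$, has dimension vector $v^*$. A module is \emph{orthogonal} if it carries a nondegenerate symmetric form for which the $y_i$ are skew. We write $\hom(S,T)$ for the dimension of the space of module homomorphisms.

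\begin{lemma}\label{l:lift}
An orthogonal system $V$ that is indecomposable as a system underlies an orthogonal module.
\end{lemma}

\begin{proof}
Let $\mathfrak p_i\subset\mathfrak o(V)$ be the stabilizer of the $i$th chain, and let $\mathfrak n_i\subset\mathfrak p_i$ consist of the elements that are zero on all $V_{ij}/V_{i,j-1}$. The trace form on $\mathfrak o(V)$ is nondegenerate, and $\mathfrak n_i=\mathfrak p_i^\perp$. (Both statements hold for $\mathfrak{gl}(V)$ and pass to the skew part, as $2\ne0$.) Hence
$$\mathfrak n_1+\mathfrak n_2+\mathfrak n_3=(\mathfrak p_1\cap\mathfrak p_2\cap\mathfrak p_3)^\perp.$$
Using a Witt decomposition, choose $z_i\in\mathfrak p_i$ acting on each $V_{ij}/V_{i,j-1}$ as $\lambda_{ij}$.

Let $\xi\in\mathfrak p_1\cap\mathfrak p_2\cap\mathfrak p_3$. As an endomorphism of an indecomposable system, $\xi$ has a single eigenvalue, and this is $0$ because $\xi$ is skew. So $\xi$ has trace zero on each $V_{ij}/V_{i,j-1}$, which gives $\tr(\xi z_i)=0$. Therefore $z_1+z_2+z_3=x_1+x_2+x_3$ for some $x_i\in\mathfrak n_i$. Take $y_i=z_i-x_i$.
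\end{proof}

\begin{lemma}\label{l:scott}
{\rm(i)} Modules $S,T$ with dimension vectors $s,s'$ satisfy
$$\hom(S,T)+\hom(T,S)\ge\langle s,s'\rangle.$$

{\rm(ii)} Let $W\ne0$ be an orthogonal module with dimension vector $w$ and with no nonzero skew endomorphism. Then $\Qo(w)\le0$. For a given $w$ with $\Qo(w)=0$, there are only finitely many such $W$ up to isomorphism.
\end{lemma}

\begin{proof}
Let $E$ be the space of all linear maps $S\to T$ in (i), and $E=\mathfrak o(W)$ in (ii). Put $Y_if=y_if-fy_i$ for $f\in E$. Since $\sum Y_i=0$, we have a complex
$$E\xrightarrow{\ \delta\ }Y_1E\oplus Y_2E\oplus Y_3E\xrightarrow{\ \sigma\ }E,$$
where $\delta f=(Y_1f,Y_2f,Y_3f)$ and $\sigma$ is the sum. Its Euler characteristic gives
\begin{equation}\label{e:euler}
\dim\ker\delta+\dim\coker\sigma=2\dim E-\sum_i\rank Y_i+\dim(\ker\sigma/\im\delta).
\end{equation}

(i) The kernel of $\delta$ consists of the homomorphisms $S\to T$. The trace pairing identifies the dual of $\coker\sigma$ with the space of homomorphisms $T\to S$. Since $\rank Y_i=|s||s'|-\sum_js_{ij}s'_{ij}$, the assertion follows from \eqref{e:euler}.

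(ii) Here $\ker\delta=0$, and so $\coker\sigma=0$ by the trace form. Also $\rank Y_i=\dim E-\ell(w_i)$. So \eqref{e:euler} and \eqref{e:Qo} give
$$2\Qo(w)=-\dim(\ker\sigma/\im\delta)\le0.$$
Suppose that $\Qo(w)=0$, so that $\dim\ker\sigma=\dim E$. The ${\rm O}(W)$-conjugacy class $C_i$ of $y_i$ depends only on $w_i$. It has dimension $\dim E-\ell(w_i)$, so its tangent space at $y_i$ is $Y_iE$. Let $Z\subset C_1\times C_2\times C_3$ be the variety of triples with sum zero. Its tangent space at $y=(y_1,y_2,y_3)$ lies in $\ker\sigma$. On the other hand, the ${\rm O}(W)$-orbit of $y$ has dimension $\dim E$, since $\ker\delta=0$. So this orbit contains a dense open subset of an irreducible component of $Z$. There are only finitely many such orbits.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{l:simple}
An indecomposable orthogonal module $V$ with dimension vector $v\le d$ is simple.
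\end{lemma}

\begin{proof}
Suppose that $V$ is not simple. Inside the socle of $V$, choose a submodule complementary to the radical of the restricted form. It is nondegenerate, hence a semisimple direct summand of $V$, hence zero. So the socle is isotropic. Let $N$ be a maximal isotropic submodule containing it. Let $s^1,\ldots,s^l$ be the dimension vectors of the composition factors of $N$, and let $w$ be that of $W=N^\perp/N$. Since $V/N^\perp\cong N^*$, we have
$$v=w+\sum_a\bigl(s^a+(s^a)^*\bigr).$$

\emph{Step 1. Each $s=s^a$ is symmetric and has $Q(s)=1$.} Applying Lemma \ref{l:scott} (i) to the simple factor and itself, we get $Q(s)\le1$. So $Q(s)=1$ by (A). If $s_{ij}\ge s_{i,-j}+2$ for some $i,j$, then moving one unit from $s_{ij}$ to $s_{i,-j}$ keeps $s+s^*$ and lowers $Q(s)$. This contradicts (A), so $|s_{ij}-s_{i,-j}|\le1$ for all $i,j$. The trace of $y_1+y_2+y_3=0$ on the factor is
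$$\sum_i\sum_{j>0}(s_{ij}-s_{i,-j})\lambda_{ij}=0,$$
and \eqref{e:generic} gives $s=s^*$.

Now fix a composition factor $S$ of $N$, say with dimension vector $s=s^1$.

\emph{Step 2. $\langle s,s^a\rangle\ge0$ for all $a$.} This is clear for $a=1$. For $a\ne1$, (A) gives $1\le Q(s+s^a)=2+\langle s,s^a\rangle$. It is therefore enough to see that $\langle s,s^a\rangle$ is even. In a symmetric row the middle entry has the parity of the sum, so
$$\langle s,s^a\rangle\equiv\sum_is_{i0}s^a_{i0}-|s||s^a|\equiv2|s||s^a|\equiv0\pmod2.$$

\emph{Step 3. $\langle s,w\rangle\ge0$.} We may assume $W\ne0$. By the choice of $N$, the orthogonal module $W$ has no nonzero isotropic submodule. A skew endomorphism $\xi\ne0$ would produce one, namely an eigenspace for a nonzero eigenvalue or, if $\xi$ is nilpotent, the image of its last nonzero power. So $\Qo(w)=0$ by Lemma \ref{l:scott} (ii) and (B). As $2s\le d-w$, the second part of (B) shows that some row of $s$ is zero off the middle. By \eqref{e:Q}, the number $2=\langle s,s\rangle$ is then the sum of the squares of the entries in the other two rows, which is at least $2|s|$. Hence $|s|=1$ and $\Qo(s)=0$. Now \eqref{e:Qo} and (B) give $\langle s,w\rangle=2\Qo(w+s)\ge0$.

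\emph{Step 4.} Let $\mu\ge1$ be the number of indices $a$ with $s^a=s$. By Steps 1--3,
$$\langle s,v\rangle=\langle s,w\rangle+2\sum_a\langle s,s^a\rangle\ge4\mu.$$
The simple modules $S$ and $S^*$ both have dimension vector $s$, and $N$ contains the socle of $V$. Hence $\hom(S,V)\le\mu$ and $\hom(V,S)=\hom(S^*,V)\le\mu$. This contradicts Lemma \ref{l:scott} (i).
\end{proof}

\subsection{Return to the field $\F$}\label{s:descent}

\begin{lemma}\label{l:absolute}
Let $V$ be an indecomposable system over $\F$ with a symmetric dimension vector $v\le d$. Then $V_\K$ is indecomposable.
\end{lemma}

\begin{proof}
The local algebra $\End V$ has a single simple module $D$. So $V_{ij}/V_{i,j-1}$ has a composition series with $v_{ij}/\dim D$ factors, all isomorphic to $D$. If an idempotent of $\End V_\K$ has rank $\rho$ on $D_\K$, its image therefore has dimension vector $(\rho/\dim D)\,v$.

Suppose that $V_\K$ is decomposable. It then has an indecomposable summand with dimension vector $e\le v/2$, and $e+e^*\le d$. By (A) and Lemma \ref{l:brick}, this summand has only scalar endomorphisms and an open orbit in $X_e$. The orbit contains an $\F$-point, so the summand is isomorphic to $U_\K$ for a system $U$ over $\F$ with $\End U=\F$. The composition map $\Hom(V,U)\times\Hom(U,V)\to\F$ is nonzero, because it is nonzero after extension to $\K$. So $U$ is a proper direct summand of $V$, a contradiction.
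\end{proof}

\begin{proof}[Proof of Proposition \ref{p:criterion}]
By Lemma \ref{l:decomp}, it suffices to show that each of the two kinds of summand occurs in only finitely many isometry classes.

Let $H(U)$ have dimension vector at most $d$. By (A) and Lemma \ref{l:brick}, each indecomposable summand of $U_\K$ is determined by its dimension vector. So there are finitely many $U_\K$, and by \eqref{e:ND} finitely many $U$.

Let $V$ be orthogonal and indecomposable as a system, with dimension vector $v\le d$. By Lemmas \ref{l:absolute} and \ref{l:lift}, $V_\K$ is indecomposable and underlies an orthogonal module. This module is indecomposable, since its underlying system is. So it is simple by Lemma \ref{l:simple}, and has no nonzero skew endomorphism. Lemma \ref{l:scott} (ii) and (B) give $\Qo(v)=0$. Thus no such $V$ exists if $d$ is strict.

In general, Lemma \ref{l:scott} (ii) leaves finitely many possibilities for $V_\K$, and by \eqref{e:ND} finitely many for the system $V$. Every endomorphism of $V_\K$ has a single eigenvalue. So by Lemma \ref{l:root} (ii), $V$ carries at most $|\sq|$ forms up to isometry.
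\end{proof}

\section{Proof of Proposition \ref{p:check}}

\subsection{Condition (A)}

Let $m=|e|\ge1$. As $Q(e)$ is an integer, we must show that $\|e_1\|^2+\|e_2\|^2+\|e_3\|^2>m^2$. A row of sum $m$ satisfies $\|u\|^2\ge m$, and $\|u\|^2\ge m^2/h$ if it has at most $h$ nonzero entries.

In the cases (I-1) and (I-2), the middle entry of $e_1$ is at least $m-1$. So the sum is at least $(m-1)^2+1+m+m=m^2+2$.

In case (II), all nonzero entries of $e_2$ except at most two add up to $0$ or $1$. So $\|e_2\|^2\ge\frac12((m-1)^2+1)$, and the sum is at least
$$\tfrac12m^2+\tfrac12\bigl((m-1)^2+1\bigr)+m=m^2+1.$$

In case (III) we have $h(\bc)\le5$ by Section \ref{s:nec}. So the sum is at least $(\frac12+\frac13+\frac15)m^2>m^2$.

\subsection{Condition (B) in the cases (I-1) and (I-2)}

The second part of (B) holds because $d_1=(1,2n-2,1)$. Let $m=|w|$. If $w_1=(0,m,0)$, then $2\Qo(w)=\ell(w_2)+\ell(w_3)\ge0$. Otherwise $w_1=(1,m-2,1)$, and Lemma \ref{l:rows} (ii) gives
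$$2\Qo(w)=\ell(w_2)+\ell(w_3)-2m+4\ge\ell(w_2)-\tfrac32m+\tfrac72.$$
The right side equals
\begin{align*}
&(x-1)(x-2)+\tfrac12(z-1)(z-3)&&\text{if }w_2=(x,z,x),\\
&(x-1)(x-2)+(y-1)(y-2)-\tfrac12&&\text{if }w_2=(x,y,0,y,x).
\end{align*}
Both expressions are at least $-\frac12$. So the integer $2\Qo(w)$ is nonnegative.

\subsection{Condition (B) in the cases (II) and (III)}

Now $w_1=(\nu,0,\nu)$ with $\nu\ge1$, and
$$2\Qo(w)=f+\bigl(\ell(w_3)-\nu\bigr),\qquad\text{where }f=\ell(w_2)-\nu(\nu-2).$$
The term $\ell(w_3)-\nu$ is nonnegative, and it vanishes only when $w_3$ is full. Up to pairs of zero entries, the possibilities for $w_2$ are as follows.
$$\begin{array}{c|c|c}
w_2&\nu&f\\\hline
(x,2z,x)&x+z&(z-1)(z+2-2x)+2\\
(1,1,2z,1,1)&z+2&(z-1)(z-2)\\
(1,x,0,x,1)\text{ or }(x,1,0,1,x)&x+1&2
\end{array}$$
In the first line, $f>0$ if $z\le1$ or $x\le2$, and $f=(z-2)(z-3)\ge0$ if $x=3$. So $f\ge0$ in every line, except possibly in the first with $x\ge4$ and $z\ge2$.

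That situation occurs only in case (III), and has $\nu\ge6$. We treat it directly. First,
$$3\ell(w_2)-(2\nu^2-\nu)=(x-2z)(x-2z+1)\ge0.$$
Next, write $w_3=u+u^*$ with $u_j-u_{-j}\in\{0,1\}$ for $j>0$. The row $u$ has sum $\nu$ and at most $h(\bc)\le5$ nonzero entries, so
$$\ell(w_3)=2\|u\|^2-\sum_{j>0}(u_j-u_{-j})-u_0\ge\tfrac25\nu^2-\nu.$$
Together these give $2\Qo(w)\ge\nu(\nu-5)/15>0$.

Thus $\Qo(w)\ge0$ always. Equality requires that $w_3$ be full and that $f=0$, which leaves two possibilities.

(a) $w_2=(1,1,2z,1,1)$ with $z\in\{1,2\}$. Then $\bb=(1,1)$, $n\ge3$ and $t(\bc)\ge\nu\ge3$. So condition (ii) of Proposition \ref{p:squares} holds. The second row of $d-w$ is zero off the middle.

(b) $w_2=(3,2z,3)$ with $z\in\{2,3\}$. Then $\bb=(\beta)$ with $3\le\beta\le n-2$, and $t(\bc)\ge\nu\ge5$. So condition (iii) of Proposition \ref{p:squares} holds. If $\beta=3$, the second row of $d-w$ is zero off the middle. If $\beta\ge4$, then $h(\bc)\le5\le t(\bc)$ forces all parts of $\bc$ to be $1$, so the third row of $d-w$ has the required property.

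This proves (B) and the assertion on strictness.\qed

\section{Appendix}

We use two standard facts on representations of a quiver without oriented cycles \cite[\S1]{CB1}. The functor $\Ext^2$ vanishes, and $\dim\End V-\dim\Ext^1(V,V)$ is the value of the Tits form on the dimension vector of $V$. For a system with dimension vector $e$, this value is $Q(e)$.

\begin{lemma}\label{l:brick}
Suppose that $Q(f)\ge1$ for all dimension vectors $f\ne0$ with $f\le e$. Let $V$ be an indecomposable system over $\K$ with dimension vector $e$. Then $\End V=\K$, $\Ext^1(V,V)=0$, and the orbit of $V$ is open in $X_e$. In particular, $e$ determines $V$ up to isomorphism.
\end{lemma}

\begin{proof}
If $\End V=\K$, then $\dim\Ext^1(V,V)=1-Q(e)\le0$. So $\Ext^1(V,V)=0$ and $Q(e)=1$. The orbit has dimension $|e|^2-1=\dim X_e$, and is the unique open orbit in the irreducible variety $X_e$.

We prove $\End V=\K$ by induction on $|e|$. Suppose it fails, and choose an endomorphism $\theta\ne0$ of least rank. It is nilpotent, so $\theta^2=0$ by minimality. In the category of quiver representations we have an exact sequence
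$$0\longrightarrow U\longrightarrow V\longrightarrow I\longrightarrow0,\qquad I=\im\theta\subset U=\ker\theta.$$
The system $U$ has the chains $U\cap V_{ij}$, so its dimension vector is at most $e$. Decompose $U$ into indecomposables, and choose a summand $U_1$ such that the projection $I\to U_1$ is nonzero. The composite $V\to I\to U_1\to V$ is nonzero, so its rank is at least $\dim I$. Hence $I\to U_1$ is injective.

By induction $\Ext^1(U_1,U_1)=0$. Since $\Ext^2$ vanishes, it follows that $\Ext^1(I,U_1)=0$. The projection $U\to U_1$ therefore extends to $V$. This makes $U_1$ a proper direct summand of $V$, a contradiction.
\end{proof}

\end{document}
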